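\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\def\cC{\mathcal C}
\def\cM{\mathcal M}
\def\eps{\varepsilon}

\begin{document}

\title{A Shift-and-Count Strategy for the\\ Balogh-Kostochka-Treglown Question}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balogh, Kostochka, and Treglown asked whether a degree sequence condition modeled on Chv\'atal's theorem forces a $K_r$-factor.
We weight the vertices using linear programming duality and count the $r$-sets that shifting forces to have negative sum.
This shows that their exact condition forces a fractional $K_r$-factor for all $n$ and $r$.
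With an error term $\eta n$, we show that it forces the $(r-1)$-st power of a Hamilton cycle.
This answers their question asymptotically and gives a Chv\'atal-type form of the P\'osa-Seymour theorem.
\end{abstract}

\section{Introduction}

Given the degrees $d_1\le\dots\le d_n$ of a graph, one would like to know which spanning subgraphs it must contain.
Chv\'atal~\cite{Chv} showed that there is a Hamilton cycle if $n\ge3$ and every $i<n/2$ satisfies $d_i\ge i+1$ or $d_{n-i}\ge n-i$.
Hajnal and Szemer\'edi~\cite{HaSz} showed that if $r$ divides $n$ and $d_1\ge (r-1)n/r$, then there is a \emph{$K_r$-factor}, a partition of the vertices into $r$-cliques.
Balogh, Kostochka, and Treglown proposed a condition that combines the two.

\begin{question}[Balogh-Kostochka-Treglown~\cite{BKT}]\label{q:bkt}
Let $r$ divide $n$, and let $G$ be an $n$-vertex graph such that for every $1\le i\le n/r$,
\begin{equation}\label{eq:exact}
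 d_i\ge \frac{(r-2)n}{r}+i\qquad\text{or}\qquad d_{n-(r-1)i+1}\ge n-i .
\end{equation}
Must $G$ have a $K_r$-factor?
\end{question}

Neither inequality can be weakened at any single value of $i$ (see Section~\ref{sec:sharp}).

In this paper, we answer Question~\ref{q:bkt} exactly for fractional factors and asymptotically for factors.
The asymptotic answer holds for a larger subgraph, the \emph{$(r-1)$-st power of a Hamilton cycle}, which is a cyclic order of the vertices in which every $r$ consecutive vertices form a clique.

The case $r=2$ follows from Chv\'atal's theorem.
For $r\ge 3$, Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS} proved the P\'osa-Seymour conjecture for large $n$: the bound $d_1\ge (r-1)n/r$ forces the $(r-1)$-st power of a Hamilton cycle.
Treglown~\cite{T} found a $K_r$-factor when $d_i\ge (r-2)n/r+i+\eta n$ for \emph{all} $i\le n/r$.
Under the same hypothesis, Staden and Treglown~\cite{ST} found the power of a Hamilton cycle for $r=3$, and Lang and Sanhueza-Matamala~\cite{LS} found it for all $r$.
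These are the closest results that we know.
They use only the first inequality of \eqref{eq:exact}, and so they require minimum degree above $(r-2)n/r$.

We prove that \eqref{eq:exact} forces a fractional $K_r$-factor for every $n$ divisible by $r$ (Theorem~\ref{thm:frac}).
Our main result (Theorem~\ref{thm:main}) states that if $\eta>0$ is fixed, $n$ is large, and every $1\le i\le n/r$ satisfies
\begin{equation}\label{eq:slack}
 d_i\ge \frac{(r-2)n}{r}+i+\eta n\qquad\text{or}\qquad d_{n-(r-1)i-\lceil\eta n\rceil}\ge n-i ,
\end{equation}
then $G$ contains the $(r-1)$-st power of a Hamilton cycle.
This contains the three degree sequence results just stated, and it applies to graphs whose minimum degree is an arbitrarily small fraction of $n$.
For powers of cycles an error term is necessary.
For $K_r$-factors we do not remove it, so the exact form of Question~\ref{q:bkt} remains open.

Our starting point is the method of Hartke and Stolee~\cite{HS} for the Manickam-Mikl\'os-Singhi conjecture.
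They order real weights so that the sign of one $k$-sum determines the signs of its shifts, compare the number of these shifts with a budget, and pass the forced signs to a linear program.
Here a linear program produces vertex weights under which cliques have nonnegative sum.
Shifting a clique of sum zero toward smaller weights gives a set of negative sum, which must contain a non-edge, and the degree sequence is the budget for these non-edges.
No computer is needed.
Duality between nonnegative sums and fractional matchings appears in Alon, Huang, and Sudakov~\cite{AHS}, and exchanges of single vertices in a tiling are central in~\cite{T}.

Section~\ref{sec:shift} describes shifts of cliques.
Section~\ref{sec:lp} contains the two linear programming arguments, which are the main new ingredients.
In Section~\ref{sec:random} we pass from fractional factors to powers of cycles by random sampling.
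Section~\ref{sec:sharp} gives the sharp examples.

\subsection{Preliminaries}

Fix $r\ge3$.
For a vertex $v$ of a graph with vertex set $V$, let $M(v)=V\setminus N(v)$ and $h(v)=|M(v)|$.
Note that $v\in M(v)$.
A vertex is \emph{universal} if $h(v)=1$.
With $K=n/r$, the two alternatives in \eqref{eq:exact} read
\begin{itemize}
\item[$(A_i)$] fewer than $i$ vertices have $h(v)>2K-i$;
\item[$(B_i)$] at least $(r-1)i$ vertices have $h(v)\le i$.
\end{itemize}
The two alternatives in \eqref{eq:slack} give
\begin{itemize}
\item[$(A_i^\eta)$] fewer than $i$ vertices have $h(v)>2K-i-\eta n$;
\item[$(B_i^\eta)$] more than $(r-1)i+\eta n$ vertices have $h(v)\le i$.
\end{itemize}

For a function $x$ on the vertices, write $x(S)=\sum_{v\in S}x(v)$.
A \emph{packing} of a family $\cC$ of cliques is a function $f\colon\cC\to\mathbb R_{\ge0}$ in which every vertex has \emph{load} $\sum_{Q\ni v}f(Q)$ at most $1$.
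The cliques with $f(Q)>0$ are its \emph{tiles}, and the \emph{mass} of a set of tiles is its total $f$-value.
The \emph{slack} $\sigma(v)$ is $1$ minus the load of $v$, and $f$ is \emph{perfect} if $\sigma=0$.
A \emph{fractional $K_r$-factor} is a perfect packing of $r$-cliques.
Every packing satisfies
\begin{equation}\label{eq:count}
 h(v)=\sum_{Q}f(Q)\,|Q\cap M(v)|+\sigma(M(v)).
\end{equation}

Besides linear programming duality and standard concentration inequalities, we use two known results.
A \emph{$t$-box} is a product $X_1\times\dots\times X_m$ of disjoint sets of size $t$.

\begin{lemma}[Erd\H os~\cite{E}, Erd\H os-Simonovits~\cite{ES}]\label{lma:box}
For all $m$, $t$, and $\beta>0$ there is $\beta'>0$ such that, for every sufficiently large set $W$, any collection of at least $\beta|W|^m$ sequences of $m$ distinct elements of $W$ contains at least $\beta'|W|^{mt}$ $t$-boxes.
\end{lemma}

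\begin{lemma}[Weak regularity, Chung~\cite{Chu}]\label{lma:reg}
For all $m$, $p_0$, and $\xi>0$ there is $p_1$ such that the vertex set $W$ of every sufficiently large $m$-uniform hypergraph has a partition $V_0,\dots,V_p$ with $p_0\le p\le p_1$, $|V_0|\le\xi|W|$, and $|V_1|=\dots=|V_p|$, in which all but $\xi\binom pm$ of the $m$-tuples of parts from $V_1,\dots,V_p$ are regular.
Here a tuple is \emph{regular} if passing to subsets of relative size at least $\xi$ changes its density by at most $\xi$.
\end{lemma}

\section{Shifts of Cliques}\label{sec:shift}

A \emph{shift} of a set $Q$ is a set $Q-u+v$ with $u\in Q$ and $v\notin Q$.
A family $\cC$ of cliques is \emph{closed} if it contains every clique that is a shift of one of its members.
The minimal nonempty closed families of $r$-cliques partition the $r$-cliques, and we call them \emph{components}.

\subsection{Required Negative Sets}

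Call $x\colon V\to\mathbb R$ \emph{feasible} for $\cC$ if $x(Q)\ge |Q|/r-1$ for all $Q\in\cC$, and call $Q$ \emph{tight} if equality holds.
For $r$-cliques, feasibility means that all sums are nonnegative.
A shift of a tight clique toward a smaller weight violates the inequality, so it cannot be a clique.

\begin{observation}\label{obs:shift}
Let $x$ be feasible for a closed family $\cC$, let $Q\in\cC$ be tight, and let $v$ be a vertex.
If $u\in Q$ and $Q\cap M(v)\subseteq\{u\}$, then $x(u)\le x(v)$.
In particular,
\begin{itemize}
\item[(i)] if $x(v)<\max_{u\in Q}x(u)$, then $|Q\cap M(v)|\ge1$;
\item[(ii)] if $x(v)<\min_{u\in Q}x(u)$, then $|Q\cap M(v)|\ge2$.
\end{itemize}
\end{observation}

\subsection{The Main Component}

A \emph{walk} is a sequence of vertices in which every $r$ consecutive terms form an $r$-clique.
A \emph{tight path} is a walk with no repeated vertex.
A \emph{move} replaces one entry of an ordered $r$-clique by a new vertex adjacent to all the other entries.
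Moves are reversible.
If each of a list of ordered $r$-cliques equals the previous one or arises from it by a move, then their concatenation is a walk, since every $r$ consecutive terms form one of the listed cliques.

A \emph{marked graph} has each vertex labeled \emph{low} or \emph{high}.
A clique is \emph{low} if all its vertices are low, and a walk has \emph{low ends} if its first $r$ and last $r$ terms are low.
A marked graph is \emph{rich} if every set of at most $r-1$ low vertices has a low common neighbor, and every set of $r$ low vertices has a common neighbor.
A rich graph has a low $r$-clique.

\begin{lemma}\label{lma:main}
In a rich graph $F$, the $r$-cliques with at least $r-1$ low vertices all lie in one component $\cM(F)$.
Moreover, moves can turn any ordered member of $\cM(F)$ into any ordered low $r$-clique.
\end{lemma}

\begin{proof}
For a low $(r-1)$-clique $S$, the $r$-cliques containing $S$ lie in one component $\cM_S$.
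If $S'$ is a low $(r-1)$-clique with $|S\cap S'|=r-2$, then $S\cup S'$ has a common neighbor $w$.
The cliques $S+w$ and $S'+w$ are shifts of each other, so $\cM_S=\cM_{S'}$.

Now let $S\ne S'$ be arbitrary low $(r-1)$-cliques, and fix $v\in S'\setminus S$.
While some $u\in S$ is not adjacent to $v$, replace $u$ by a low common neighbor of $S-u+v$.
Such a vertex $u$ is not in $S'$.
When $v$ is adjacent to all of $S$, replace a vertex of $S\setminus S'$ by $v$.
These steps preserve $\cM_S$, and together they increase $|S\cap S'|$.
Repeating them shows that $\cM_S=\cM_{S'}$.

Hence moves turn any ordered member of $\cM(F)$ into some ordering of a given low $r$-clique $Q$.
Let $w$ be a common neighbor of $Q$.
Inside the clique $Q+w$, a move exchanges any chosen entry with the unused vertex.
These transpositions generate all permutations of $Q+w$.
\end{proof}

We call $\cM(F)$ the \emph{main component}.

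\section{The Linear Programming Method}\label{sec:lp}

\subsection{Results Using the Exact Condition}

\begin{theorem}\label{thm:frac}
Let $n=rK$.
If an $n$-vertex graph satisfies \eqref{eq:exact} for all $1\le i\le K$, then it has a fractional $K_r$-factor.
\end{theorem}

\begin{proof}
Let $\cC$ be the closed family of all nonempty cliques with at most $r$ vertices.
Take a perfect packing $f$ of $\cC$ with minimum mass $K'$.
Then $K'\ge K$, and equality means that every tile has $r$ vertices.
Suppose $K'>K$.
Duality gives $y\colon V\to\mathbb R$ with $y(V)=K'$ and $y(Q)\le1$ for all $Q\in\cC$, with equality on the tiles.
Thus $x=1/r-y$ is feasible, every tile is tight, and $x(V)<0$.

Let $L$ and $P$ be the sets of vertices of negative and positive weight, respectively.
Call a tile \emph{light} if it meets $L$, and let $k>0$ be the mass of the light tiles.
Every other tile consists of $r$ vertices of weight zero.
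Let $\rho(v)$ be the load that these other tiles place on $v$.

If $x(v)\le0$, then every light tile $Q$ meets $M(v)$.
When $|Q|=r$, this is Observation~\ref{obs:shift}(i).
When $|Q|<r$, it holds because otherwise the clique $Q+v$ would violate feasibility.
By \eqref{eq:count} and Observation~\ref{obs:shift}(ii),
\begin{equation}\label{eq:two}
 h(v)\ge k+\rho(M(v))\ \text{ if }x(v)\le 0,\qquad\quad h(b)\ge k+2(K'-k)\ \text{ if }b\in L .
\end{equation}
In particular, $h(b)>K$ for $b\in L$.
Each of $(A_K)$ and $(B_K)$ allows at most $K$ such vertices, so $k\le|L|\le K$.

Write $i=\lceil k\rceil=k+\theta$, so that $0\le\theta<1$ and $1\le i\le|L|$.
By \eqref{eq:two}, $(A_i)$ fails, and hence $(B_i)$ holds.
Let $Z$ be the set of vertices with $x(v)=0$ and $h(v)\le i$.
Then $|P|+|Z|\ge(r-1)i$.
The light tiles have total load $n-r(K'-k)<rk$, of which at least $i$ lies on $L$.
Therefore
\begin{equation}\label{eq:load}
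 |P|+|Z|-\rho(Z)<rk-i=(r-1)i-r\theta ,
\end{equation}
and so $\rho(Z)>r\theta$.
By \eqref{eq:two}, every $u\in Z$ has $\rho(u)\le\rho(M(u))\le\theta$.
It follows that $\theta>0$, and that the light tiles place load at least $\rho(Y)(1-\theta)/\theta$ on any $Y\subseteq Z$.
Taking $Y=Z$ in \eqref{eq:load} gives $|P|<(r-1)i-r$.
Thus $i\ge2$ and $|P|<(r-1)(i-1)$.
By \eqref{eq:two}, a vertex with $h(v)\le i-1<k$ lies in $P$, so $(B_{i-1})$ fails.

We finish by showing that $(A_{i-1})$ fails too.
Fix $b\in L$.
Since $r$-cliques have nonnegative sum, a maximal clique in $Z\cap N(b)$ has at most $r-2$ vertices $u$.
Their sets $M(u)$ cover $Z\cap N(b)$, so $\rho(Z\cap N(b))\le(r-2)\theta$.
Hence $Y=Z\cap M(b)$ has $\rho(Y)>2\theta$, and the light tiles place load more than $2(1-\theta)$ on $Y$.
By Observation~\ref{obs:shift}, a vertex of $Y$ is never the only vertex of $M(b)$ in a tile.
So every light tile $Q$ satisfies $|Q\cap M(b)|\ge1+\frac12|Q\cap Y|$, and \eqref{eq:count} gives
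\[
 h(b)>k+(1-\theta)+2(K'-k)>2K-(i-1).
\]
As $|L|\ge i$, condition $(A_{i-1})$ fails, a contradiction.
\end{proof}

\subsection{Packing the Main Component}

All cliques along a power of a cycle lie in one component, so Theorem~\ref{thm:frac} is not enough for our main result.
We need a perfect packing that uses only the main component.

\begin{definition}\label{def:adm}
Let $F$ be a marked graph on $m$ vertices, and let $\kappa=m/r$.
We say $F$ is \emph{admissible} if at most $\kappa$ vertices are high, every low vertex has $h(v)<\kappa$, and for every real $0<t\le\kappa$ at least one of the following holds:
\begin{itemize}
\item[(a)] fewer than $t$ vertices have $h(v)\ge2\kappa-t$;
\item[(b)] more than $(r-1)t$ low vertices have $h(v)\le t$;
\item[(c)] at least $(r-1)(t+1)$ low vertices are universal.
\end{itemize}
\end{definition}

The first two requirements imply that an admissible graph is rich.

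\begin{lemma}\label{lma:pack}
If $F$ is admissible, then $\cM(F)$ has a perfect packing.
\end{lemma}

\begin{proof}
For $\lambda\ge0$, let $g_\lambda$ equal $1$ on high vertices and $\lambda$ on low vertices.
Consider the program that maximizes $\sum_Q f(Q)g_\lambda(Q)$ over packings $f$ of $\cM(F)$.
The packings form a polytope, so one vertex $f$ of this polytope is optimal along a sequence of positive $\lambda$ tending to $0$, and hence also for $\lambda=0$.
Whenever $f$ is optimal for $\lambda$, subtracting $g_\lambda$ from an optimal dual solution gives a feasible $x$ such that
\begin{equation}\label{eq:dual}
 x\ge -g_\lambda,\qquad \text{every tile is tight},\qquad x(v)=-g_\lambda(v)\ \text{ if }\sigma(v)>0 .
\end{equation}
Let $f$ have mass $\kappa-\delta$, so the total slack is $r\delta$.
Suppose $\delta>0$.

\vspace{0.5em}
\noindent\textbf{The slack on high vertices is at least $2\delta$.}
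Use \eqref{eq:dual} with $\lambda>0$.
Every vertex with positive slack has negative weight.
If such a vertex $v$ is low, then Observation~\ref{obs:shift}(i) and \eqref{eq:count} give $\sigma(M(v))\le h(v)-(\kappa-\delta)<\delta$.
If the low vertices had total slack above $(r-2)\delta$, we could greedily choose $r-1$ pairwise adjacent low vertices with positive slack.
Since the total slack exceeds $(r-1)\delta$, they would have a common neighbor with positive slack.
This would be a member of $\cM(F)$ with negative sum, which is impossible.

\vspace{0.5em}
\noindent\textbf{Alternatives (a) and (c) fail.}
From now on, use \eqref{eq:dual} with $\lambda=0$.
Let $L$ be the set of vertices of negative weight.
It consists of high vertices, and it contains every high vertex with positive slack.
Call a tile \emph{light} if it meets $L$, and let $k$ be the mass of the light tiles.
Each light tile has a vertex of positive weight, and $x$ vanishes on the other tiles.
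Let $\rho(v)$ be $1$ minus the load that the light tiles place on $v$.
Then $\rho(L)=\sigma(L)\ge2\delta$.
Vertices of positive weight have $\rho(v)=0$, so there are at most $(r-1)k$ of them.

Put $t=k+2\delta$.
Then $0<t\le|L|\le\kappa$.
By Observation~\ref{obs:shift} and \eqref{eq:count}, every $b\in L$ has
\[
 h(b)\ge k+2(\kappa-\delta-k)=2\kappa-t ,
\]
so (a) fails for this $t$.
No vertex of $L$ forms a clique with $r-1$ low vertices of weight zero, since this clique would be a member of $\cM(F)$ with negative sum.
In particular, (c) fails.

\vspace{0.5em}
\noindent\textbf{Alternative (b) fails.}
Suppose that (b) holds, and let $U$ be the set of low vertices with $h(u)\le t$ and $\rho(u)>0$.
The light tiles place load at most $(r-1)k$ on low vertices, so
\[
 \rho(U)>(r-1)t-(r-1)k=2(r-1)\delta .
\]
Every $u\in U$ has weight zero.
By Observation~\ref{obs:shift}(i), each light tile meets $M(u)$, and hence $\rho(M(u))\le t-k=2\delta$.
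Let $c(u)=\rho(M(u)\cap U)>0$.
Then $\rho(M(u)\cap L)\le2\delta-c(u)$.

Choose $b\in L$ at random with probability $\rho(b)/\rho(L)$.
Since $\rho(L)\ge2\delta$, it is adjacent to $u$ with probability at least $c(u)/(2\delta)$.
Independently, give each $u\in U$ an exponential arrival time of rate $\rho(u)$, as in the usual proof of the Caro-Wei bound.
Select $u$ if it is adjacent to $b$ and arrives first among $M(u)\cap U$.
The selected vertices form a clique in $N(b)$, and their expected number is at least
\[
 \sum_{u\in U}\frac{c(u)}{2\delta}\cdot\frac{\rho(u)}{c(u)}=\frac{\rho(U)}{2\delta}>r-1 .
\]
So some $b\in L$ forms a clique with $r-1$ low vertices of weight zero, which we have seen is impossible.

All three alternatives fail, contrary to Definition~\ref{def:adm}.
Thus $\delta=0$.
\end{proof}

\section{Embedding With Randomness}\label{sec:random}

Throughout this section, $0<\eta<1/r$ is fixed, $\eps=\eta/(4r)$, and $G$ is a graph on a vertex set $V$ of size $n$ that satisfies \eqref{eq:slack} for all $1\le i\le K=n/r$.
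We take $n$ large compared with all constants.

The plan is the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}.
The principle that a suitably robust component with a perfect packing yields a power of a Hamilton cycle is due to Lang and Sanhueza-Matamala~\cite{LS}, and the use of blow-ups of random samples follows Lang~\cite{L}.
We give the proofs in the form that we need.

\subsection{Typical Samples}

Mark a vertex of $G$ low if $h(v)\le K-2\eps n$, and high otherwise.
There are at most $K-2\eps n$ high vertices.
To see this, let $i=\lfloor K-2\eps n\rfloor$.
Under $(A_i^\eta)$ the claim holds because $2K-i-\eta n\le K-2\eps n$.
Under $(B_i^\eta)$ there are fewer than $n-(r-1)i-\eta n\le K-2\eps n$ high vertices.

Call $W\subseteq V$ \emph{$\beta$-useful} if every set of at most $r-1$ low vertices of $G$ has at least $\beta|W|$ low common neighbors in $W$, and every set of $r$ low vertices has at least $\beta|W|$ common neighbors in $W$.
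The bounds above show that $V$ is $2r\eps$-useful.

A set $S\subseteq V$ of size $m$ is \emph{typical} if
\begin{itemize}
\item[(T1)] $|M(v)\cap S|\le(h(v)/n+\eps)m$ for all $v\in S$, and
\item[(T2)] for every real $a$, the proportions of vertices with $h(v)\le a$ in $S$ and in $V$ differ by at most $\eps$.
\end{itemize}

\begin{lemma}\label{lma:typical}
If $m\ge r/\eps$ and $S$ is a typical $m$-set, then $G[S]$, with the marks of $G$, is admissible.
Moreover, for every $\beta>0$ and all sufficiently large fixed $m$, the following holds.
If $|W|\ge(1-\eps/10)n$, then $m$ independent uniform vertices of $W$ are distinct and form a typical set with probability at least $1-\beta$.
\end{lemma}

\begin{proof}
Write $h_S(v)=|M(v)\cap S|$.
By (T2), at most $(1/r-\eps)m$ vertices of $S$ are high.
By (T1), low vertices have $h_S(v)\le(1/r-\eps)m$.
Now let $t=\tau m$ with $0<\tau\le1/r$.

Suppose $\tau\ge4\eps$, and put $i=\lfloor(\tau-2\eps)n\rfloor$.
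A vertex of $S$ with $h_S(v)\ge(2/r-\tau)m$ has $h(v)\ge(2/r-\tau-\eps)n>2K-i-\eta n$.
If $(A_i^\eta)$ holds, then $S$ has at most $(\tau-\eps)m$ such vertices, which gives (a).
If $(B_i^\eta)$ holds, then at least $((r-1)i/n+\eta-\eps)m>(r-1)t$ vertices of $S$ have $h(v)\le i$.
They are low and have $h_S(v)\le t$, which gives (b).

Suppose $\tau<4\eps$.
If $(A_1^\eta)$ holds, then every $v\in S$ has $h_S(v)\le(2/r-\eta+\eps)m<(2/r-\tau)m$, which gives (a).
If $(B_1^\eta)$ holds, then $S$ contains at least $(\eta-\eps)m\ge(r-1)(t+1)$ universal vertices of $G$, which gives (c).

For the last statement, the proportions of any set in $W$ and in $V$ differ by at most $\eps/10$.
By Hoeffding's inequality, (T1) fails with probability at most $me^{-\Omega(\eps^2m)}$.
By the Dvoretzky-Kiefer-Wolfowitz inequality, (T2) fails with probability $O(e^{-\Omega(\eps^2m)})$.
A vertex is repeated with probability $O(m^2/n)$.
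\end{proof}

The \emph{type} of a sequence $(y_1,\dots,y_m)$ of distinct vertices is the marked graph that it induces on $\{1,\dots,m\}$.
The number of types depends only on $m$.
So in Lemma~\ref{lma:box} we may ask that all sequences of a box have one type $F$.
In such a $t$-box, any walk of $F$ that uses each vertex at most $t$ times \emph{lifts} to a tight path of $G$: replace the occurrences of $j$ by distinct vertices of $X_j$.

\subsection{Connecting, Absorbing, and Covering}

\begin{lemma}\label{lma:connect}
There is a constant $\ell$ such that the following holds for every sufficiently large $\eps$-useful set $W$.
For any disjoint ordered low $r$-cliques $A$ and $B$ outside $W$, there is a sequence $C$ of between $r$ and $\ell$ vertices of $W$ such that $ACB$ is a tight path.
\end{lemma}

\begin{proof}
Choose $y_1,\dots,y_m\in W$ independently and uniformly.
With probability at least $\eps^{2r}$, the vertices $y_1,\dots,y_{2r}$ are low and both $Ay_1\cdots y_r$ and $y_{r+1}\cdots y_{2r}B$ are walks.
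Indeed, exposing the first block forward and the second backward, each vertex need only be a low common neighbor of $r-1$ low vertices.
The sample fails to be rich with probability at most $2m^r(1-\eps)^{m-r}$.
Fix $m$ so that this is below $\eps^{2r}/4$.
Then at least $\frac12\eps^{2r}|W|^m$ sequences of distinct vertices have both properties.

By Lemma~\ref{lma:main}, the type of each such sequence has a walk from $(1,\dots,r)$ to $(r+1,\dots,2r)$, of length at most some $\ell=\ell(m)$.
Lemma~\ref{lma:box} gives an $\ell$-box of these sequences, all of one type.
Let $C$ be a lift of the walk.
\end{proof}

We say a tight path \emph{absorbs} a set $X$ of other vertices if its vertices together with $X$ can be arranged as a tight path with the same first $r$ and last $r$ terms.

\begin{lemma}\label{lma:absorb}
There is a constant $0<\alpha\le\eps/20$ such that $G$ has a tight path $P$ with low ends and at most $\eps n/20$ vertices that absorbs every set of at most $\alpha n$ other vertices.
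\end{lemma}

\begin{proof}
We first find constants $s$ and $\gamma>0$ such that every vertex $v$ has at least $\gamma n^s$ \emph{absorbers}, meaning tight paths on $s$ vertices with low ends that absorb $\{v\}$.

Fix a large constant $m$.
We claim that a random $m$-set $S$ has the following properties with probability at least $1/2$: it is typical, it avoids $v$, and some $Q\in\cM(G[S])$ has $|Q\cap M(v)|\le1$.
Under $(B_1^\eta)$, a typical set contains $r$ universal vertices, and these form $Q$.
Under $(A_1^\eta)$, we have $|M(v)\cap S|<2m/r$ with probability close to $1$.
Lemma~\ref{lma:pack} gives a perfect packing $f$ of $\cM(G[S])$, of mass $m/r$, and $\sum_Qf(Q)|Q\cap M(v)|=|M(v)\cap S|$.
So some tile will do.

Refine the types by recording which entries are adjacent to $v$, and consider a box of one such type.
Order $Q$ as $Q_0$ so that every entry except possibly the first is adjacent to $v$.
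By Lemma~\ref{lma:main}, there are moves $Q_0,Q_1,\dots,Q_p$ with $Q_p$ low.
Let $Q_{p+1}$ arise from $Q_p$ by replacing its first entry with a common neighbor of all of $Q_p$.
Consider a lift of the walk
\[
 Q_pQ_{p-1}\cdots Q_1\ \ Q_0Q_0Q_0\ \ Q_1Q_1Q_1\ \cdots\ Q_{p+1}Q_{p+1}Q_{p+1}\ \ Q_p .
\]
Put $v$ in place of the first entry of the middle copy of $Q_0$, which frees one vertex.
For $j=1,\dots,p$ in turn, if the move from $Q_{j-1}$ to $Q_j$ changes the first entry, put the free vertex in place of the first entry of the middle copy of $Q_j$, which frees another.
Each replacement is valid, since the $r-1$ terms on either side of the replaced position lift the other entries of $Q_j$, and these are also entries of $Q_{j-1}$.
The last free vertex lifts the first entry of $Q_p$, which is adjacent to all of $Q_{p+1}$.
Insert it just before the middle copy of $Q_{p+1}$.
Thus the lift absorbs $\{v\}$.

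The lengths of these walks are bounded in terms of $m$.
By continuing cyclically through $Q_p$, we may give them all one length $s$.
Lemma~\ref{lma:box} gives $\Omega(n^{ms})$ suitable $s$-boxes, and each absorber lies in $O(n^{ms-s})$ of them.
So $v$ has at least $\gamma n^s$ absorbers, with $\gamma$ independent of $v$.

Let $\theta>0$ be a small constant, and select each sequence of $s$ distinct vertices independently with probability $\theta n^{1-s}$.
By the Chernoff and Markov inequalities, some outcome has at most $2\theta n$ sequences, at most $2s^2\theta^2n$ intersecting pairs, and at least $\gamma\theta n/2$ absorbers for every vertex.
Discard the sequences in intersecting pairs and those that are not tight paths with low ends.
For $\theta\le\gamma/(16s^2)$, every vertex keeps at least $\gamma\theta n/4$ absorbers.

Take $\theta$ so small that also $2\theta(s+\ell)\le\eps/20$.
Join the remaining paths into one path $P$ by Lemma~\ref{lma:connect}.
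This is possible because the unused vertices always form an $\eps$-useful set.
With $\alpha=\min\{\gamma\theta/4,\eps/20\}$, any $\alpha n$ vertices can be assigned distinct absorbers in $P$.
\end{proof}

\begin{lemma}\label{lma:cover}
For every fixed $\gamma>0$ and every $W\subseteq V$ with $|W|\ge(1-\eps/10)n$, there are at most $\gamma n$ disjoint tight paths in $W$ with low ends that cover all but $\gamma n$ vertices of $W$.
\end{lemma}

\begin{proof}
Assume $\gamma<1$, and let $\beta=\gamma/10$.
By Lemma~\ref{lma:typical}, fix $m$ so that at least a $(1-\beta)$-fraction of the $m$-subsets of $W$ are typical.

Consider a $t$-box of admissible type $F$, and let $f$ be a perfect packing of $\cM(F)$, given by Lemma~\ref{lma:pack}.
By Lemma~\ref{lma:main}, there is a sequence of moves that starts and ends at low cliques and visits every member of $\cM(F)$.
Its concatenation is a walk of length at most some $c=c(m)$.
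At one visit to each $Q\in\cM(F)$, repeat $Q$ an additional $\lfloor(t-c)f(Q)\rfloor$ times.
Every vertex of $F$ is now used at most $t$ times and at least $t-c-m^r$ times.
Fix $t\ge(c+m^r)/\beta$.
Then a lift is a tight path with low ends that misses at most a $\beta$-fraction of the vertices of the box.

Apply Lemma~\ref{lma:reg} to the hypergraph of typical $m$-subsets of $W$, with $\xi$ small and $p_0$ large in terms of $m$ and $\beta$.
At most $3\beta\binom pm$ tuples of parts have density below $1/2$.
So at least a $(1-4\beta)$-fraction of the tuples are regular with density at least $1/2$.
Averaging over all families of $\lfloor p/m\rfloor$ disjoint tuples, we find disjoint tuples of this kind that contain at least $(1-5\beta)p$ parts.

In each of these tuples, repeatedly remove a $t$-box of typical sequences of one type.
By regularity and Lemma~\ref{lma:box}, this is possible until less than a $\xi$-fraction of each part remains.
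Take one path in each box.
There are at most $n/(mt)\le\gamma n$ paths, and they miss at most $(6\beta+2\xi)n\le\gamma n$ vertices of $W$.
\end{proof}

\subsection{Results Using the Asymptotic Condition}

\begin{theorem}\label{thm:main}
For all $r\ge3$ and $0<\eta<1/r$ there is $n_0$ such that the following holds.
If a graph $G$ on $n\ge n_0$ vertices satisfies \eqref{eq:slack} for all $1\le i\le n/r$, then $G$ contains the $(r-1)$-st power of a Hamilton cycle.
In particular, if $r$ divides $n$, then $G$ has a $K_r$-factor.
\end{theorem}

\begin{proof}
Take $P$ and $\alpha$ from Lemma~\ref{lma:absorb}.
A random set $R$ of $\lfloor\alpha n/2\rfloor$ vertices outside $P$ is $2\eps$-useful with high probability, by concentration and a union bound over $O(n^r)$ sets of low vertices.
Fix such a set $R$.
Apply Lemma~\ref{lma:cover} to the vertices outside $P$ and $R$, with $\gamma=\eps\alpha/(10\ell)$.

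Use Lemma~\ref{lma:connect} to join the resulting paths and $P$ cyclically through $R$.
The connections use at most $(\gamma n+1)\ell\le\eps|R|$ vertices, so the unused part of $R$ is always $\eps$-useful.
We obtain the $(r-1)$-st power of a cycle that contains $P$ and misses at most $\gamma n+|R|\le\alpha n$ vertices.
The path $P$ absorbs them.
If $r$ divides $n$, then consecutive blocks of $r$ vertices form a $K_r$-factor.
\end{proof}

\section{Sharp Examples and the Exact Question}\label{sec:sharp}

Let $n=rK$ and $1\le i\le K$.
The following two graphs, which are of the kind considered in~\cite{BKT}, satisfy \eqref{eq:exact} at every index other than $i$.
Each has an independent set $Z$ of size $i$, a set $U$ of universal vertices, and a clique $W$ with no edges to $Z$.

In the first graph, $|U|=i-1$ and $|W|=2K-2i+1$.
The remaining vertices form $r-2$ independent sets of size $K$, each joined to all vertices outside it.
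Here $(A_j)$ holds for $j\ne i$, and $d_i=(r-2)K+i-1$.
Every $r$-clique that meets $Z$ uses a vertex of $U$, so there is no fractional $K_r$-factor.

In the second graph, $|U|=(r-1)i-1$ and $W$ contains all the remaining vertices.
Here $(B_j)$ holds for $j\ne i$, and $d_{n-(r-1)i+1}=n-i-1$.
Every $r$-clique that meets $Z$ uses $r-1$ vertices of $U$, so again there is no fractional $K_r$-factor.

Thus both inequalities in Theorem~\ref{thm:frac} are sharp, and both inequalities in Theorem~\ref{thm:main} are sharp up to the error term.
If we enlarge $U$ in the second graph to $(r-1)i+2\lceil\eta n\rceil$ vertices, with $i$ and $\eta n$ small compared with $K$, then \eqref{eq:slack} holds at every index.
The minimum degree is only $|U|$, so this graph is covered by Theorem~\ref{thm:main} but not by the degree sequence theorems of~\cite{LS,ST,T}.
If instead $i=1$ and $|U|=r-1$, then \eqref{eq:exact} holds at every index, but one vertex has degree $r-1$.
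So for large $n$, condition \eqref{eq:exact} does not force the $(r-1)$-st power of a Hamilton cycle.

Condition \eqref{eq:exact} does force disjoint $r$-cliques that cover all but $o(n)$ vertices.
Add $s=r\lceil\gamma K\rceil$ universal vertices, where $\gamma>0$ is fixed.
For $i\le K$, the old alternatives gain slack $2s/r$ and $s$, respectively.
For $K<i\le K+s/r$, at least $(r-1)K+s\ge(r-1)i+s/r$ vertices have $h(v)\le i$.
So Theorem~\ref{thm:main} applies for large $n$, and the cliques of the factor that avoid the new vertices miss at most $(r-1)s$ old vertices.

\subsection{Conclusions}

Counting the negative shifts of tight cliques shows that the condition of Balogh, Kostochka, and Treglown forces a fractional $K_r$-factor.
With an error term, the same count can be confined to a single component, and it then yields a power of a Hamilton cycle.
We have not decided whether \eqref{eq:exact} itself forces a $K_r$-factor.
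By Theorem~\ref{thm:frac}, no counterexample can be certified by vertex weights that have negative total and nonnegative sum on every $r$-clique.

\end{document}
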